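\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Pfp}{\mathrm{Pf}\,'}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\IT}{\mathrm{IT}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}

\title{BCJ numerators in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spanning tree expansion of the reduced Pfaffian writes each local Bern-Carrasco-Johansson (BCJ) numerator of $n$-point Yang-Mills (YM) theory as a sum of $(n-1)!$ terms. We evaluate the crossing symmetric form of these numerators, for any cubic graph in $D$ dimensions, with $\exp O(\sqrt{Dn})$ operations. For $D\geqslant10$ the order of this exponent is optimal among all crossing symmetric rules that put one scalar product on each edge of a spanning tree. The lower bound is unconditional for the size of a matrix product formula, and it holds for arbitrary algorithms under the counting exponential time hypothesis. For the nonlinear sigma model (NLSM) we construct factorized polynomial master numerators of which at most $(n-2)!/2$ are nonzero. The previous bound was $(n-2)!-(n-3)!$.
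\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Bern, Carrasco and Johansson (BCJ) found that tree level Yang-Mills (YM) amplitudes can be written with kinematic numerators that obey the Jacobi identity, and that two copies of such numerators give gravity~\cite{BCJ,BCJ2}. In the Cachazo-He-Yuan (CHY) formalism~\cite{CHY1,CHY2,CHY3} the numerators are the coefficients of a reduced Pfaffian expanded in Parke-Taylor factors. Building on~\cite{FDHF,TF}, Du and Teng carried out this expansion at all multiplicities~\cite{DT}. Their YM numerators are local, that is, polynomial in momenta and polarizations, and each is a sum over $(n-1)!$ increasing trees. For the nonlinear sigma model (NLSM) they obtained local master numerators of which at most $(n-2)!-(n-3)!$ are nonzero.

The rules of~\cite{DT} depend on a reference order. Edison and Teng showed how to average over it tree by tree~\cite{ET}. All master numerators are then relabelings of one function, which is still a sum over $(n-1)!$ trees. Closed formulas with spurious poles, given by sums over ordered partitions, were found in~\cite{CM,Hopf}. Numerators have also been built from string vertex operators~\cite{FVW}. Recently Mansfield derived from the increasing trees a cubic Lagrangian with finitely many tensor fields at each multiplicity~\cite{Mansfield}. We know of no earlier method that evaluates a YM numerator with general polarizations at less than exponential cost. The other standard NLSM numerators~\cite{DF,CMS,Peng} either coincide with those of~\cite{DT} or are nonzero for every ordering.

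In this work we improve both counts of~\cite{DT}. For YM, we sum all the trees in a single pass along the color order. An unfinished branch matters only through its size and one Lorentz vector. The intermediate states are therefore counted by partitions in $D$ colors, and the cost drops from $(n-1)!$ to $\exp O(\sqrt{Dn})$ (Theorem~\ref{thm:upper}). The use of polynomials in few variables to merge terms is in the spirit of Barvinok's algorithm for permanents of bounded rank~\cite{Barvinok}.

We then ask whether other tree weights could do better. The scattering equations turn out to fix the weights of one family of trees in every crossing symmetric rule of this type. For $D\geqslant 10$ these trees encode a general permanent of size proportional to $\sqrt{Dn}$, which gives matching lower bounds (Theorem~\ref{thm:lower}). Permanents have recently been extracted from full graviton and color dressed gluon amplitudes~\cite{Zhang}. Those amplitudes are sums over factorially many numerators, so that result does not bound the cost of a single one.

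For NLSM, we change the base point of the expansion after its first step. Each numerator then factorizes, and it vanishes unless one chosen particle sits at an even position (Theorem~\ref{thm:nlsm}). This removes half of the numerators, whereas the fraction that vanishes in~\cite{DT} tends to zero.

The paper is organized as follows. Section~\ref{sec:review} recalls the CHY integrands and the tree expansion. Section~\ref{sec:YM} gives the new rules for YM, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:NLSM} treats NLSM, and Section~\ref{sec:end} concludes. The longer derivations are in Appendices~\ref{app:upper}, \ref{app:perm} and~\ref{app:count}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CHY integrands and spanning trees}\label{sec:review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definitions}

Throughout, $n\geqslant4$, $m=n-2$ and $\sS=\{2,\ldots,n-1\}$. Momenta and polarizations are complex $D$-vectors with $k_i^2=\epsilon_i\cdot k_i=0$ and $\sum_ik_i=0$. We write
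\begin{equation}
s_{ij}=k_i\cdot k_j\,,\qquad F_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-\epsilon_i^\mu k_i^\nu\,,\qquad
\PT(1,2,\ldots,n)=\frac{1}{\sigma_{12}\sigma_{23}\cdots\sigma_{n1}}\,,
\end{equation}
where $\sigma_{ij}=\sigma_i-\sigma_j$. The symbol $\cong$ means equality on the scattering equations $\sum_{j\neq i}s_{ij}/\sigma_{ij}=0$.

The $n\times n$ matrices $A$, $B$, $C$ have off-diagonal entries $s_{ij}/\sigma_{ij}$, $\epsilon_i\cdot\epsilon_j/\sigma_{ij}$ and $\epsilon_i\cdot k_j/\sigma_{ij}$. On the diagonal, $A_{ii}=B_{ii}=0$ and $C_{ii}=-\sum_{j\neq i}C_{ij}$. The half integrands of YM and NLSM are
\begin{equation}
\mathcal I^{\rm YM}=\eta_n\,\Pfp\begin{pmatrix}A&-C^T\\ C&B\end{pmatrix},\qquad
\mathcal I^{\rm NLSM}=-[\Pfp A]^2=\PT(1,n)\det A_{\sS}\,.
\end{equation}
Here $\Pfp$ is $(-1)^{n+1}/\sigma_{1n}$ times the Pfaffian with rows and columns $1$ and $n$ removed. The matrix $A_{\sH}$ is the principal submatrix on a set $\sH$, and $\eta_n$ is a conventional sign. In any expansion
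\begin{equation}\label{eq:DDM}
\mathcal I\cong\sum_{\beta}N(1,\beta,n)\,\PT(1,\beta,n)
\end{equation}
over the orderings $\beta$ of $\sS$, the coefficients are BCJ numerators of half-ladder graphs~\cite{CHY2}. We call them master numerators. The Jacobi identity expresses the numerator of every other cubic graph through them~\cite{DDM}.

Suppose that $i$ precedes $j$ in an ordering $\gamma$, and that $v$ is a new particle. Then
\begin{equation}\label{eq:insert}
\sum_{\substack{\gamma'=\gamma\text{ with $v$ inserted}\\ \text{anywhere between $i$ and $j$}}}\PT(\gamma')=\PT(\gamma)\left(\frac1{\sigma_{vj}}-\frac1{\sigma_{vi}}\right).
\end{equation}
For adjacent $i,j$ this is a partial fraction identity, and the general sum telescopes.

Let $p(v)$ denote the parent of a vertex $v$ in a rooted tree. The tree is \emph{increasing} for an ordering if $p(v)$ always precedes $v$. We write $\IT(\beta)$ for the set of $(n-1)!$ increasing trees of $(1,\beta,n)$. Let $T$ be a tree with root $1$ in which $n$ is a leaf. Inserting parents before children with~\eqref{eq:insert} gives its Cayley function~\cite{GHZ},
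\begin{equation}\label{eq:cayley}
\sum_{\beta:\;T\in\IT(\beta)}\PT(1,\beta,n)=\PT(1,n)\prod_{v\in\sS}\left(\frac1{\sigma_{vn}}-\frac1{\sigma_{v\,p(v)}}\right).
\end{equation}

\subsection{Expansion of the reduced Pfaffian}\label{sec:DTrule}

We use the following result of~\cite{DT}. Fix a ranking $\rho$ of $\sS$ and cut each $T\in\IT(\beta)$ into paths.
\begin{itemize}
\item First cover the \emph{baseline}, which is the path $(n,a_1,\ldots,a_l,1)$ from $n$ to the root. Its factor is $\epsilon_n\cdot F_{a_1}\cdots F_{a_l}\cdot\epsilon_1$.
\item Walk from the highest ranked uncovered vertex $a_1$ towards the root, up to the first covered vertex $j$. Cover this path $(a_1,\ldots,a_l,j)$ and give it the factor $\epsilon_{a_1}\cdot F_{a_2}\cdots F_{a_l}\cdot k_j$. Repeat until all vertices are covered.
\end{itemize}
Let $w_\rho(T)$ be the product of these factors. Then the sums $\sum_{T\in\IT(\beta)}w_\rho(T)$ satisfy~\eqref{eq:DDM} for $\mathcal I^{\rm YM}$. Reading the baseline from $n$ to $1$ turns the tree dependent sign of~\cite{DT} into $(-1)^n$, which we absorb in $\eta_n$.

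Since~\eqref{eq:DDM} is linear, it is also satisfied by the average
\begin{equation}\label{eq:avg}
N^{\rm YM}(1,\beta,n)=\sum_{T\in\IT(\beta)}\overline w(T)\,,\qquad \overline w(T)=\frac1{m!}\sum_\rho w_\rho(T)\,.
\end{equation}
These are the numerators of~\cite{ET}. They are local and \emph{crossing symmetric}, meaning that different $\beta$ are related by relabeling $\sS$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transfer rules for BCJ numerators: YM}\label{sec:YM}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following rules evaluate~\eqref{eq:avg} without listing any tree.

\paragraph{Step 1: The states.} Introduce commuting vector variables $\xi_h^\mu$ with $h=1,2,\ldots$, and give $\xi^\mu_h$ \emph{level} $h$. Levels add in a monomial. A state is a Lorentz vector $\Phi$ whose components are polynomials in these variables. The initial state is the constant $\epsilon_n$.

\paragraph{Step 2: Adding a particle.} Let $x$ be an auxiliary variable. For a particle $a$, define a substitution and a derivative,
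\begin{equation}
\mathcal S_a(x):\ \xi_j\mapsto\xi_j+x^jk_a\quad\text{for all }j\,,\qquad
\mathcal D_a(x)=\sum_{j\geqslant1}j\,x^j\,\epsilon_a\cdot\frac{\partial}{\partial\xi_j}\,.
\end{equation}
With $[x^j]$ denoting the coefficient of $x^j$, the particle acts on states by
\begin{equation}\label{eq:V}
V_a\Phi=\big(\mathcal S_a(1)\Phi\big)\cdot F_a+\sum_{h\geqslant1}[x^{h-1}]\left((\epsilon_a\cdot\xi_h)\,\mathcal S_a(x)\Phi-\frac{k_a\cdot\xi_h}{h}\,\mathcal S_a(x)\mathcal D_a(x)\Phi\right).
\end{equation}

\paragraph{Step 3: Closing on particle 1.} Apply these operators from the end of $\beta$ to its beginning. Then set every $\xi_h$ equal to $k_1$ and contract with $\epsilon_1$.

\begin{theorem}\label{thm:upper}
For all $n$ and $D$,
\begin{equation}\label{eq:main}
N^{\rm YM}(1,\beta,n)=\epsilon_1\cdot\big(V_{\beta(1)}V_{\beta(2)}\cdots V_{\beta(m)}\,\epsilon_n\big)\Big|_{\xi_1=\xi_2=\cdots=k_1}\,.
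\end{equation}
All the states that occur lie in a fixed space of dimension at most $D\,e^{\pi\sqrt{2Dn/3}}$. The numerator can be evaluated with
\begin{equation}\label{eq:cost}
O\Big(D^2n^4\,e^{\pi\sqrt{2Dn/3}}\Big)
\end{equation}
arithmetic operations.
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\subsection{Four-point numerators}

For $\beta=(2,3)$ we find $V_3\epsilon_4=\epsilon_4\cdot F_3+(\epsilon_3\cdot\xi_1)\epsilon_4$, and then
\begin{align}
V_2V_3\epsilon_4={}&\epsilon_4\cdot F_3\cdot F_2+(\epsilon_2\cdot\xi_1)\,\epsilon_4\cdot F_3+\big(\epsilon_3\cdot(\xi_1+k_2)\big)\,\epsilon_4\cdot F_2\nonumber\\
&+\Big[(\epsilon_2\cdot\xi_1)(\epsilon_3\cdot\xi_1)+(\epsilon_2\cdot\xi_2)(\epsilon_3\cdot k_2)-\tfrac12(k_2\cdot\xi_2)(\epsilon_2\cdot\epsilon_3)\Big]\epsilon_4\,.
\end{align}
With $k_{12}=k_1+k_2$, Step 3 gives
\begin{align}
N^{\rm YM}(1,2,3,4)={}&\epsilon_1\cdot F_2\cdot F_3\cdot\epsilon_4-(\epsilon_2\cdot k_1)\,\epsilon_1\cdot F_3\cdot\epsilon_4-(\epsilon_3\cdot k_{12})\,\epsilon_1\cdot F_2\cdot\epsilon_4\nonumber\\
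&+(\epsilon_1\cdot\epsilon_4)\Big[(\epsilon_2\cdot k_1)(\epsilon_3\cdot k_{12})-\tfrac12s_{12}\,\epsilon_2\cdot\epsilon_3\Big].
\end{align}
This is the mean of the four-point result of~\cite{DT} over its two reference orders.

\subsection{Arbitrary cubic graphs}

A general cubic graph has binary branches attached along the line from $1$ to $n$. The Jacobi identity expands each branch as a nested commutator, which can produce exponentially many master numerators. By~\eqref{eq:main}, their sum is obtained by inserting the same nested commutator of the operators $V_a$.

Each $V_a$ raises the level by at most one, so we may truncate the states at level $m$ and treat the $V_a$ as matrices. The size of these matrices obeys the bound in Theorem~\ref{thm:upper}, and a graph needs $O(n)$ matrix products. Hence the numerator of \emph{any} cubic graph costs $\exp O(\sqrt{Dn})$ operations.

The same bound holds for numerators symmetric in all $n$ particles. These are obtained by averaging over all relabelings, which preserves both the Jacobi identity and the amplitude. By crossing symmetry in $\sS$, only the $n(n-1)$ choices of the two end legs need to be computed.

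%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds for graphic rules: YM}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

BCJ numerators are far from unique, so other tree weights might be cheaper to sum. We consider the following class. A \emph{symmetric edge rule} assigns, for every $n$, a weight $w(T)$ to each tree with root $1$ and leaf $n$, subject to three conditions.
\begin{enumerate}
\item The weight $w(T)$ is a rational linear combination of monomials with one factor for each edge $\{i,j\}$ of $T$. This factor is the product of $k_i$ or $\epsilon_i$ with $k_j$ or $\epsilon_j$. Each polarization occurs exactly once in each monomial.
\item Relabeling the vertices in $\sS$ relabels the weight.
\item The sums $N_w(1,\beta,n)=\sum_{T\in\IT(\beta)}w(T)$ satisfy~\eqref{eq:DDM} for $\mathcal I^{\rm YM}$ in every dimension.
\end{enumerate}
The weights $w_\rho$ obey the first and third conditions, and $\overline w$ obeys all three.

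\begin{theorem}\label{thm:lower}
Let $w$ be any symmetric edge rule. For integers $q,L\geqslant1$ set
\begin{equation}\label{eq:param}
D=2q+8\,,\qquad n=3qL(L+1)+2\,,\qquad K=qL\geqslant\sqrt{Dn/80}\,.
\end{equation}
\begin{itemize}
\item[(a)] The permanent of a rational $K\times K$ matrix can be computed in polynomial time from $O(n^4)$ values of $N_w(1,2,\ldots,n)$ at on-shell points in $D$ dimensions. These points have rational components in a null basis.
\item[(b)] Suppose that $N_w(1,2,\ldots,n)=M_1M_2\cdots M_n$ on shell in $D$ dimensions, where $M_1$ is a row vector, $M_n$ is a column vector and the other factors are $d\times d$ matrices. Each $M_i$ may be an arbitrary function of $\epsilon_i$ and of all the momenta. Then
\begin{equation}
d\geqslant\binom{K}{\lfloor K/2\rfloor}\geqslant\frac{2^K}{K+1}\,.
\end{equation}
\end{itemize}
\end{theorem}

The inequality in~\eqref{eq:param} follows from $D\leqslant10q$ and $n\leqslant8qL^2$. Both statements persist in higher dimensions, since the extra components can be set to zero. Eq.~\eqref{eq:main} has the form required in (b). Along the values~\eqref{eq:param}, the smallest possible matrices therefore have size $\exp\Theta(\sqrt{Dn})$.

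Part (a) concerns arbitrary algorithms. The permanent is \#P-hard~\cite{Valiant}, and its size can be raised to a multiple of $q$ by adding an identity block. Exact evaluation of $N_w$ is thus \#P-hard in every fixed $D\geqslant10$.

For a quantitative statement we use the counting exponential time hypothesis. It asserts that, for some $c>0$, no deterministic algorithm counts the solutions of 3-SAT formulas with $\nu$ variables in time $e^{c\nu}$. Under this hypothesis, $K\times K$ permanents with entries $0,\pm1$ cannot be computed in time $e^{o(K)}$~\cite[Theorem~1.3]{Dell}. By (a), $N_w$ then cannot be evaluated in time $e^{o(\sqrt{Dn})}$ times a polynomial in the input length. This applies to fixed $D\geqslant10$, and also when $q$ grows with $K$.

\subsection{Trees with fixed weights}

We work in the \emph{scalar sector}. There all polarizations are orthogonal to all momenta, $\epsilon_1\cdot\epsilon_n=1$, and $\epsilon_1,\epsilon_n$ are orthogonal to the other polarizations. In a surviving monomial every edge carries $\epsilon_i\cdot\epsilon_j$ or $s_{ij}$. The edges of the first kind are $\{1,n\}$ together with a perfect matching $\mathcal M$ of $\sS$. A tree has at most one perfect matching, so a surviving tree has weight
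\begin{equation}\label{eq:scalar}
w(T)=c(T)\prod_{\{i,j\}\in\mathcal M}\epsilon_i\cdot\epsilon_j\prod_{\substack{\{i,j\}\in T\setminus\mathcal M\\ \{i,j\}\neq\{1,n\}}}s_{ij}
\end{equation}
for some number $c(T)$. We call $T$ a \emph{spider} if, apart from the edge $\{1,n\}$, it consists of paths that start at $1$ and contain $2\ell_1,\ldots,2\ell_r$ further vertices. These paths are its legs.

\begin{lemma}\label{lem:spider}
In every symmetric edge rule, a spider has
\begin{equation}\label{eq:spider}
c(T)=(-1)^{m/2}\prod_{i=1}^rf(\ell_i)\,,\qquad f(\ell)=\prod_{j=1}^{\ell}\frac{2j-1}{2j}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\overline w$ this follows from the recursion~\eqref{eq:hook} in Appendix~\ref{app:upper}. Counted from the tip of a leg, the $j$-th edge of $\mathcal M$ joins subtrees of sizes $2j-1$ and $2j$, and it contributes $-(2j-1)/2j$. It remains to show that the difference $\delta c$ of two rules vanishes on spiders.

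Let $u_{ij}$ be any antisymmetric matrix on $\{1,\ldots,n-1\}$ with zero row sums. We view it as a conserved flow. Choose distinct $\sigma_1,\ldots,\sigma_{n-1}$ and put $s_{ij}=u_{ij}\sigma_{ij}$. In high enough dimension these are the products of null momenta. The momentum $k_n=-\sum_{i<n}k_i$ is null too, because $\sum_{i,j<n}s_{ij}=2\sum_i\sigma_i\sum_ju_{ij}=0$. The row sums of $u$ are the scattering equations in the frame $\sigma_n=\infty$. Such special kinematics are allowed in~\eqref{eq:DDM} by continuity, since the solutions $(\sigma,s)$ form a vector bundle over the space of distinct punctures.

Now fix $\mathcal M$. For $i,j\in\sS$, set $\epsilon_i\cdot\epsilon_j=1$ if $\{i,j\}\in\mathcal M$ and $0$ otherwise. Subtract the expansions~\eqref{eq:DDM} of the two rules and use~\eqref{eq:cayley}. After removing $\PT(1,n)$ and multiplying by $\prod_{\mathcal M}s_{ij}$, we get
\begin{equation}\label{eq:flow}
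\sum_{T\supset\mathcal M\cup\{\{1,n\}\}}\delta c(T)\prod_{v\in\sS}u_{p(v)\,v}=0\,.
\end{equation}

Take $r$ cycles that meet only at the vertex $1$ and contain $2\ell_1,\ldots,2\ell_r$ further vertices. Let $u$ be a unit flow around each cycle, and let $\mathcal M$ pair consecutive vertices of each cycle, omitting $1$. A contributing tree is obtained by deleting one edge outside $\mathcal M$ from each cycle. The $i$-th cycle then becomes two legs with $2j_i$ and $2(\ell_i-j_i)$ vertices. Every leg has an even number of edges, so the product of the flows is $+1$.

By symmetry, $\delta c$ depends on a spider only through the partition of $m/2$ formed by its half lengths. Dropping zero parts, we can write~\eqref{eq:flow} as
\begin{equation}
\sum_{j_1=0}^{\ell_1}\cdots\sum_{j_r=0}^{\ell_r}\delta c\,(j_1,\ell_1-j_1,\ldots,j_r,\ell_r-j_r)=0\,.
\end{equation}
The terms with all $j_i\in\{0,\ell_i\}$ add up to $2^r\delta c(\ell_1,\ldots,\ell_r)$. Every other term has more than $r$ parts. Downward induction on the number of parts gives $\delta c=0$.
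\end{proof}

In Appendix~\ref{app:perm} we choose kinematics that select the spiders and turn their sum into a permanent. This completes the proof of Theorem~\ref{thm:lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factorized rules for BCJ numerators: NLSM}\label{sec:NLSM}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $n$ is even. We fix a ranking $\rho$ of $\sS$ and call its highest ranked particle $z$.

\subsection{Recursive expansion}

The expansion of~\cite{DT} uses particle $n$ as a base point throughout. We need a version with a general base point $y$. For $i\neq y$ and $j\neq i$, set
\begin{equation}\label{eq:omega}
\omega^y_{ij}=s_{ij}\left(\frac1{\sigma_{iy}}-\frac1{\sigma_{ij}}\right)=-A_{ij}\,\frac{\sigma_{jy}}{\sigma_{iy}}\,.
\end{equation}
In particular $\omega^y_{iy}=0$.

\begin{lemma}\label{lem:rec}
Let $\sH\subset\sS$ have even size, and choose $a_1\in\sH$ and $y\notin\sH$. Then
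\begin{equation}\label{eq:rec}
\det A_{\sH}\cong\sum_{l\ \rm even}\;\sum_{a_2,\ldots,a_l}\;\sum_{j\notin\sH}\omega^y_{a_1a_2}\cdots\omega^y_{a_{l-1}a_l}\,\omega^y_{a_lj}\,\det A_{\sH\setminus\{a_1,\ldots,a_l\}}\,,
\end{equation}
where $a_1,\ldots,a_l$ are distinct elements of $\sH$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the matrix on $\sH$ with off-diagonal entries $-\omega^y_{ij}$ and zero diagonal. By~\eqref{eq:omega} it is conjugate to $A_{\sH}$ by a diagonal matrix, so the two have the same principal minors. Momentum conservation and the scattering equations give $\sum_{j\neq i}\omega^y_{ij}\cong0$. The $i$-th row sum of $\Omega$ is therefore $\sum_{j\notin\sH}\omega^y_{ij}$. Applying the adjugate to the vector of row sums, we obtain
\begin{equation}
\det\Omega\cong\sum_{i\in\sH}(\operatorname{adj}\Omega)_{a_1i}\sum_{j\notin\sH}\omega^y_{ij}\,.
\end{equation}
The cycle expansion of a cofactor writes $(\operatorname{adj}\Omega)_{a_1i}$ as a sum over paths from $a_1$ to $i$. Each step of a path carries $-\Omega_{ab}=\omega^y_{ab}$, and the vertices off the path contribute their principal minor. If the path has an odd number of vertices, this minor is the determinant of an antisymmetric matrix of odd size, and it vanishes.
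\end{proof}

\subsection{Graphic rules}

Consider a tree with root $r\in\{1,n\}$ whose other vertices lie in $\sS$. Cut it into paths as in Section~\ref{sec:DTrule}, starting with only the root covered. We call the tree \emph{even} if every path has an even number of edges. For an ordered subset $\gamma$ of $\sS$, define
\begin{equation}
P(r,\gamma)=\sum_{\substack{T\text{ even and}\\ \text{increasing for }(r,\gamma)}}\ \prod_{\{i,j\}\in T}s_{ij}\,.
\end{equation}
Thus $P(r,\varnothing)=1$, and $P(r,\gamma)=0$ when $\gamma$ has odd length. Up to an overall sign, the numerators of~\cite{DT} are $P(1,\beta)$. The new ones are obtained in two steps.

\paragraph{Step 1: Splitting the order.} Write $\beta=(\alpha,z,\gamma)$, and let $\gamma^T$ be the reverse of $\gamma$.

\paragraph{Step 2: Growing a tree from each end.} Set
\begin{equation}\label{eq:NLSM}
N^{\rm NLSM}(1,\alpha,z,\gamma,n)=P(1,\alpha,z)\,P(n,\gamma^T)\,.
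\end{equation}

\begin{theorem}\label{thm:nlsm}
The polynomials~\eqref{eq:NLSM} satisfy~\eqref{eq:DDM} for $\mathcal I^{\rm NLSM}$. They vanish unless $z$ has an even position in $\beta$. In particular, at most $(n-2)!/2$ of them are nonzero.
\end{theorem}

\begin{proof}
Apply~\eqref{eq:rec} to $\det A_{\sS}$ with $a_1=z$ and $y=n$. The path must end at $j=1$. By~\eqref{eq:insert}, its factors turn $\PT(1,n)$ into
\begin{equation}\label{eq:first}
s_{1a_l}\cdots s_{a_2z}\,\PT(1,a_l,\ldots,a_2,z,n)\,.
\end{equation}
Expand the remaining determinant by repeated use of~\eqref{eq:rec}, now with $y=z$. Start each path at the highest ranked remaining particle. The new paths may end at $n$, but not at $z$. The result is a sum over pairs of even trees $T_1$ and $T_n$, with roots $1$ and $n$, whose other vertices partition $\sS$ and in which $z$ is a leaf of $T_1$. Every such pair occurs once, because the ranking determines its paths.

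Each vertex $v$ outside~\eqref{eq:first} carries the factor $\omega^z_{v\,p(v)}$. We absorb these factors with~\eqref{eq:insert}, treating parents before children. For $v\in T_1$, the factor inserts $v$ between $p(v)$ and $z$ with coefficient $s_{v\,p(v)}$. For $v\in T_n$, it inserts $v$ between $z$ and $p(v)$ with coefficient $-s_{v\,p(v)}$. The signs cancel because $T_n$ has an even number of edges.

The orderings produced are exactly those $(1,\alpha,z,\gamma,n)$ for which $T_1$ is increasing for $(1,\alpha,z)$ and $T_n$ is increasing for $(n,\gamma^T)$. Collecting the coefficient of one ordering gives~\eqref{eq:NLSM}. It vanishes unless $(\alpha,z)$ has even length, which excludes half of the $n-2$ positions of $z$.
\end{proof}

Numerators split at a third special leg also occur for super-YM in the pure spinor formalism~\cite{MSS}.

\subsection{Examples}

We rank the particles by their labels, so that $z=n-1$.

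\paragraph{Four and six points.} At four points the only nonzero numerator is $N^{\rm NLSM}(1,2,3,4)=s_{12}s_{23}$. At six points, the six orderings $\beta$ that end in $5$ give $P(1,\beta)$. The only other nonzero numerators are
\begin{align}
N^{\rm NLSM}(1,2,5,4,3,6)&=s_{12}s_{25}s_{34}s_{36}\,,\nonumber\\
N^{\rm NLSM}(1,3,5,4,2,6)&=s_{13}s_{35}s_{24}s_{26}\,,\\
N^{\rm NLSM}(1,4,5,3,2,6)&=s_{14}s_{45}s_{23}s_{26}\,.\nonumber
\end{align}
This makes $9$ in total, against $13$ in~\cite{DT}.

\paragraph{Comparison at higher multiplicity.} Let $\nu_j$ be the number of nonzero numerators of~\cite{DT} at $j+2$ points, so that $\nu_0=\nu_2=1$ and $\nu_4=13$. The first factor in~\eqref{eq:NLSM} is nonzero whenever $(\alpha,z)$ has even length, since the single path $(1,\alpha,z)$ is an even tree and different trees do not cancel (Appendix~\ref{app:count}). The exact number of nonzero numerators in~\eqref{eq:NLSM} is therefore
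\begin{equation}
(n-3)!\sum_{j=0,2,\ldots,n-4}\frac{\nu_j}{j!}\,,
\end{equation}
which equals $245$ at eight points. In Appendix~\ref{app:count} we show that $\nu_j/j!\to1$. The factor of two is thus an asymptotic gain over the actual numerators of~\cite{DT}, as well as over the bound stated there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and discussion}\label{sec:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have improved the spanning tree construction of local BCJ numerators in two ways.
\begin{itemize}
\item For YM, the sum over $(n-1)!$ trees can be carried out with $\exp O(\sqrt{Dn})$ operations. For $D\geqslant10$, no symmetric edge rule has matrix product formulas of size $e^{o(\sqrt{Dn})}$. Under the counting exponential time hypothesis, none has an algorithm of that cost.
\item For NLSM, half of the $(n-2)!$ master numerators can be set to zero without introducing poles.
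\end{itemize}

Several questions remain open. First, Theorem~\ref{thm:upper} holds in every dimension, but our lower bound needs ten. We do not know whether the exponent is optimal for $D=4$.

Second, Theorem~\ref{thm:lower} concerns symmetric edge rules only. A generalized gauge transformation can leave this class, so local numerators of polynomial cost are not excluded in general.

Finally, we do not claim that the NLSM count is minimal. It would be interesting to know whether further changes of base point can make the fraction of nonzero numerators tend to zero.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deriving the transfer rules}\label{app:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{The average on one tree.} A recursive form of the average~\eqref{eq:avg} was given in~\cite{ET}. We derive the version that we need. For a vertex $v$ off the baseline, let $T_v$ consist of $v$ and its descendants, and put $h_v=|T_v|$. The path that covers $v$ starts at the highest ranked vertex of $T_v$.

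Let $U_v$ be the vector obtained by reading the factor of this path up to and including $v$, multiplied by the factors of all other paths that start in $T_v$. With $c,c'$ running over the children of $v$,
\begin{equation}
U_v=\begin{cases}
\epsilon_v\prod_c(U_c\cdot k_v)&\text{if $v$ is the highest vertex of $T_v$,}\\[3pt]
(U_c\cdot F_v)\prod_{c'\neq c}(U_{c'}\cdot k_v)&\text{if the highest vertex lies in $T_c$.}
\end{cases}
\end{equation}
For uniformly random $\rho$ these cases have probabilities $1/h_v$ and $h_c/h_v$. The vector $U_c$ depends only on the relative ranking inside $T_c$. These relative rankings are independent of each other and of the case that occurs.

We now use $U\cdot F_v=(U\cdot k_v)\epsilon_v-(U\cdot\epsilon_v)k_v$ and $h_v=1+\sum_ch_c$. The mean $W_v$ of $U_v$ then obeys
\begin{equation}\label{eq:hook}
W_v=\epsilon_v\prod_c(W_c\cdot k_v)-\frac{k_v}{h_v}\sum_ch_c\,(W_c\cdot\epsilon_v)\prod_{c'\neq c}(W_{c'}\cdot k_v)\,.
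\end{equation}
By the same independence,
\begin{equation}\label{eq:wbar}
\overline w(T)=(\epsilon_n\cdot F_{a_1}\cdots F_{a_l}\cdot\epsilon_1)\prod_{c}W_c\cdot k_{p(c)}\,,
\end{equation}
where $c$ runs over the vertices off the baseline whose parent is on it.

\paragraph{The sum over trees.} Consider increasing forests on a final segment $(\beta(i),\ldots,\beta(m),n)$. In the component that contains $n$, call the path $(n,a_1,\ldots,a_l)$ to its root the partial baseline. Give this component the vector
\begin{equation}
E=\epsilon_n\cdot F_{a_1}\cdots F_{a_l}\prod_cW_c\cdot k_{p(c)}\,,
\end{equation}
with $c$ running over the vertices off the partial baseline whose parent is on it. We claim that
\begin{equation}\label{eq:forest}
V_{\beta(i)}\cdots V_{\beta(m)}\,\epsilon_n=\sum_{\text{forests}}E\prod_{r}W_r\cdot\xi_{h_r}\,,
\end{equation}
where $r$ runs over the roots of the other components.

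The claim holds for the segment $(n)$. To extend a forest by a new first vertex $a$, we choose any subset of its roots and make them the children of $a$. The substitution $\mathcal S_a(x)$ sends
\begin{equation}
W_r\cdot\xi_{h_r}\ \longmapsto\ W_r\cdot\xi_{h_r}+x^{h_r}\,W_r\cdot k_a\,.
\end{equation}
It therefore sums over the subsets of the roots $r$, and the power of $x$ records their total size. There are two cases.
\begin{itemize}
\item The component of $n$ is attached to $a$. Then $E$ is multiplied by $F_a$ and the sizes play no role. This gives the first term of~\eqref{eq:V}.
\item It is not attached. Then $a$ is the root of a new component, whose size $h$ is one more than the total size attached. The derivative $\mathcal D_a(x)$ selects one child $c$ with the factor $h_cx^{h_c}\,W_c\cdot\epsilon_a$. By~\eqref{eq:hook}, the sum over $h$ in~\eqref{eq:V} produces exactly $W_a\cdot\xi_{h_a}$.
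\end{itemize}
This proves~\eqref{eq:forest} by induction. At the end, all the remaining roots must become children of $1$. By~\eqref{eq:wbar} this is Step 3, which proves~\eqref{eq:main}.

\paragraph{The cost.} By~\eqref{eq:forest}, only monomials of level at most $m$ occur. Let $\Pi$ be their number. For every $\tau>0$,
\begin{equation}
\Pi\leqslant e^{m\tau}\prod_{h\geqslant1}(1-e^{-h\tau})^{-D}
=\exp\Big(m\tau+\sum_{j\geqslant1}\frac{D}{j(e^{j\tau}-1)}\Big)\leqslant\exp\Big(m\tau+\frac{\pi^2D}{6\tau}\Big).
\end{equation}
Minimizing over $\tau$ gives $\Pi\leqslant e^{\pi\sqrt{2Dm/3}}$. The state space has dimension $D\Pi$.

Give $x$ level one. Then $\mathcal S_a(x)$ and $\mathcal D_a(x)$ preserve the level, and a polynomial in $\xi$ and $x$ of level at most $m$ has at most $(m+1)\Pi$ coefficients. We perform $\mathcal S_a(x)$ as $Dm$ successive shifts of one scalar variable. Each shift sends a monomial to at most $m+1$ monomials, so the whole substitution costs $O(Dm^3\Pi)$ operations per Lorentz component. The other operations in~\eqref{eq:V} and in Step 3 cost no more. There are $D$ components and $m$ particles, which gives~\eqref{eq:cost}.

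The only divisions are by integers up to $m$. For rational input, all intermediate numbers therefore have polynomial length, and the bit cost exceeds~\eqref{eq:cost} by a polynomial factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The permanent inside one numerator}\label{app:perm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem~\ref{thm:lower}. The $K=qL$ columns of the permanent will be distinguished by $q$ polarization directions and $L$ lengths of spider legs.

\paragraph{Kinematics.} Give each particle in $\sS$ one of three types $\tR,\tX,\tY$. In the natural order, the sequence of types is divided into $2K$ blocks:
\begin{itemize}
\item first $K$ \emph{head blocks} $\tR\tR(\tY\tX)^L\tY$, labeled by $j=1,\ldots,K$;
\item then $K$ \emph{tail blocks} $(\tY\tX)^{i-1}\tY$, labeled by $(\phi,i)$ with $1\leqslant\phi\leqslant q$ and $1\leqslant i\leqslant L$.
\end{itemize}
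The total length is $K(2L+3)+qL^2=n-2$. Let $b(v)\in\{1,\ldots,2K\}$ be the position of the block that contains $v$.

Choose a null basis $e_a,\bar e_a$ with $1\leqslant a\leqslant q+4$, in which the only nonzero products are $e_a\cdot\bar e_a=1$. With nonzero parameters $t$ and $\lambda$, set
\begin{equation}
\begin{array}{c|ccccc}
&1&v\text{ of type }\tR&v\text{ of type }\tX&v\text{ of type }\tY&n\\ \hline
\rule{0pt}{2.6ex}k&e_1&t^{2v-1}\bar e_1&t^ve_2&t^v\bar e_2&-\sum_{i<n}k_i\\
\epsilon&e_3&\lambda^{-b(v)}e_4&\lambda^{-b(v)}e_4&\lambda^{b(v)}\bar e_4&\bar e_3
\end{array}
\end{equation}
and make three modifications.
\begin{itemize}
\item Add $\sum_\phi\Gamma_{j;\phi r}\,e_{4+\phi}$ to the polarization of the $r$-th $\tX$ in head block $j$. The numbers $\Gamma_{j;\phi r}$ will be chosen below.
\item Add $\bar e_{4+\phi}$ to the polarization of the first particle in tail block $(\phi,i)$.
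\item Replace $k_{n-1}$ by $-\frac12Q^2\,\bar e_1$, where $Q=k_1+\cdots+k_{n-2}$.
\end{itemize}
Since $Q\cdot\bar e_1=1$, the last modification makes $k_n^2=0$. All momenta and polarizations are now null, and we are in the scalar sector.

\paragraph{Selecting the spiders.} Take an increasing tree that contributes to~\eqref{eq:scalar}. Each pair of $\mathcal M$ joins a particle $v$ of type $\tR$ or $\tX$ to a particle of type $\tY$. The earlier member of a pair is the parent of the later one. The earlier member is joined to its own parent by a factor $s_{ij}$, and these are all the momentum factors. In particular $k_{n-1}$ and $k_n$ never appear.

The momentum factor of the pair that contains $v$ has the following degree in $t$.
\begin{itemize}
\item If $v$ is the earlier member and has type $\tR$, its parent must be $1$. The degree is $2v-1$.
\item If $v$ is the earlier member and has type $\tX$, its parent is an earlier $\tY$. The degree is at most $2v-1$. Equality holds exactly when the parent is $v-1$, which always has type $\tY$.
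\item If $v$ is the later member, the factor joins two particles before $v$. The degree is at most $2v-3$.
\end{itemize}
Let $\Delta$ be the sum of $2v-1$ over all particles of types $\tR$ and $\tX$. Then $N_w$ has degree at most $\Delta$ in $t$. In the coefficient of $t^\Delta$, every $\tR$ is a child of $1$, every $\tX$ is a child of the preceding particle, and every $\tY$ is a child of its partner. All such trees are spiders. They correspond to the matchings in which each $\tY$ comes after its partner. By Lemma~\ref{lem:spider}, a leg with $\ell$ particles of type $\tY$ has weight $f(\ell)$, up to the overall sign $(-1)^{m/2}$.

For an allowed pair $v<v'$, the product $\epsilon_v\cdot\epsilon_{v'}$ is $\lambda^{b(v')-b(v)}$, possibly plus one of the numbers $\Gamma$. The coefficient of $t^\Delta$ is thus a polynomial in $\lambda$, and we set $\lambda=0$. Two kinds of pairs remain. A pair inside one block has weight $1$. A pair that joins the $r$-th $\tX$ of head $j$ to the first particle of tail $(\phi,i)$ has weight $\Gamma_{j;\phi r}$.

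\paragraph{Summing the matchings.} In a tail block, each $\tX$ must be paired with a later $\tY$ of the same block. Working from the right, this partner must be the next particle. The tail $(\phi,i)$ thus forms a path with $i$ particles of type $\tY$, and its first particle is paired with an $\tX$ in some head.

Write a head block as $\tR\tR\,\tY_1\tX_1\cdots\tY_L\tX_L\tY_{L+1}$. Its $L+1$ particles of type $\tY$ must be paired inside the block, which has $L+2$ other particles. Each head therefore receives exactly one tail, and the matching defines a bijection between heads and tails.

Suppose that $\tX_r$ receives the tail $(\phi,i)$. The particles $\tX_L,\ldots,\tX_{r+1}$ are forced to pair with their right neighbors. Two open paths then start at $\tY_r$ and $\tY_{r+1}$. They contain $i+1$ and $L-r+1$ particles of type $\tY$, respectively. Each of $\tX_{r-1},\ldots,\tX_1$ in turn picks one of the two paths and lengthens it by one $\tY$. Finally, the two particles $\tR$ join the paths to the root in two possible ways.

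If the first path is picked $a$ times, the two legs have half lengths $i+1+a$ and $L-a$. The total weight is thus $\Gamma_{j;\phi r}G_{ri}$, with
\begin{equation}\label{eq:G}
G_{ri}=2\sum_{a=0}^{L-1}\binom{r-1}{a}f(L-a)\,f(i+1+a)\,,\qquad1\leqslant r,i\leqslant L\,.
\end{equation}
The choices in different heads are independent. Summing over the bijections gives
\begin{equation}\label{eq:per}
[t^\Delta\lambda^0]\,N_w(1,2,\ldots,n)=(-1)^{m/2}\per Z\,,\qquad Z_{j,(\phi,i)}=\sum_{r=1}^L\Gamma_{j;\phi r}\,G_{ri}\,.
\end{equation}

The matrix $G$ is invertible. Indeed, \eqref{eq:G} is the product of a unitriangular binomial matrix, an invertible diagonal matrix, and the matrix $f(i+1+a)$. The last one is positive definite, because
\begin{equation}
f(\ell)=\frac1\pi\int_0^1\frac{x^\ell\,dx}{\sqrt{x(1-x)}}
\end{equation}
exhibits it as the Gram matrix of $1,x,\ldots,x^{L-1}$ for a positive weight. For any prescribed $Z$ we can therefore solve~\eqref{eq:per} for $\Gamma$. The $j$-th row of $Z$ enters only the polarizations of head block $j$.

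\paragraph{Proof of (a).} The numbers $\Gamma$ are found from $Z$ in polynomial time. The numerator is a Laurent polynomial in $t$ and $\lambda$ whose exponents are bounded by $n^2$ in absolute value. The coefficient~\eqref{eq:per} follows by interpolation on a grid of $O(n^2)\times O(n^2)$ positive integer points. All the vectors at these points have rational components of polynomial length.

\paragraph{Proof of (b).} Put $K'=\lfloor K/2\rfloor$, and let $I,J$ be sets of $K'$ columns. Let $Z^{I,J}$ be the matrix whose first $K'$ rows are the unit vectors labeled by $I$, and whose other rows are the unit vectors labeled by the complement of $J$. Then $\per Z^{I,J}=\delta_{IJ}$.

Let $\mathcal N_{IJ}(t,\lambda)$ be the numerator at the kinematics built from $Z^{I,J}$. The momenta do not depend on $I$ or $J$. The polarizations up to the end of head block $K'$ do not depend on $J$, and the later ones do not depend on $I$. Cutting the product $M_1\cdots M_n$ at that point shows that the matrix $\mathcal N(t,\lambda)$ has rank at most $d$. On the other hand, \eqref{eq:per} gives
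\begin{equation}
\lim_{\lambda\to0}\ \lim_{t\to\infty}t^{-\Delta}\mathcal N_{IJ}(t,\lambda)=(-1)^{m/2}\delta_{IJ}\,.
\end{equation}
The rank cannot increase in a limit, so $d\geqslant\binom K{K'}$. This last step is Nisan's rank argument for the permanent~\cite{Nisan}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting the NLSM numerators with one root}\label{app:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that $\nu_m/m!\to1$ for even $m\to\infty$. An even tree with root $1$ never contains the edge $\{1,z\}$, and the other $s_{ij}$ with $i<j<n$ are independent on shell. So there are no cancellations, and $P(1,\beta)\neq0$ as soon as $(1,\beta)$ has one even increasing tree. The same reasoning applies to each factor in~\eqref{eq:NLSM}.

Call an entry of $\beta$ a \emph{record} if it outranks all later entries. Let the records be $z_1=z,z_2,\ldots,z_r$, so that $z_r$ is the last entry. Call an entry \emph{free} if it precedes $z$ and ranks below $z_r$. A free entry precedes every record and ranks below all of them.

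Suppose that there are at least $r-1$ free entries, and set $r-1$ of them aside. Start one group with each record. Put every other entry in the group of some later record that outranks it. For $i=1,\ldots,r-1$ in turn, add one reserved entry to the group of $z_i$ or of $z_{i+1}$, so that the group of $z_i$ has even size. The last group is then even too, since $m$ is even. Arrange each group, in the order of $\beta$, as a path hanging from $1$. The result is an even increasing tree.

Now choose $\beta$ uniformly. The mean of $r$ is $\sum_{j\leqslant m}1/j$, so $r\leqslant\sqrt m/2$ with probability $1-o(1)$. Condition on the event that $z$ is not last, which also has probability $1-o(1)$. The number $m_1$ of entries before $z$ and the number $m_2$ of entries ranked below the last one are then independent and uniform on $\{0,\ldots,m-2\}$. Both exceed $m^{3/4}$ with probability $1-o(1)$.

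Given such $m_1$ and $m_2$, the number of free entries is hypergeometric. Its mean is $m_1m_2/(m-2)\geqslant\sqrt m$, and its variance is at most its mean. By Chebyshev's inequality it exceeds $\sqrt m/2$ with probability $1-o(1)$. Hence $P(1,\beta)\neq0$ for all but a vanishing fraction of the orderings.

\end{document}
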